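\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Entropy, Escape of Mass and the Shortest Vector]
{Entropy, Escape of Mass and the Shortest Vector
for $\SL_3(\Z)\backslash\SL_3(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the inequality of Einsiedler and Kadyrov
between entropy and mass in the cusp, with an explicit error term, by following
only the length of the shortest lattice vector.
\end{abstract}
\maketitle

\section{Introduction}

How much mass can a sequence of invariant probability measures on a non-compact
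homogeneous space lose in the limit? For a diagonal flow it may lose any
proportion, but large entropy limits the loss. This was shown for the modular
surface by M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and
A.~Venkatesh~\cite{ELMV}, and for a singular flow on three-dimensional lattices
by M.~Einsiedler and S.~Kadyrov~\cite{EK}. The purpose of this note is to give a
simpler proof of the second result.

Let $G=\SL_3(\R)$ and $X=\SL_3(\Z)\backslash G$. The point $\SL_3(\Z)g$ is
regarded as the unimodular lattice $\Z^3g$ of row vectors in Euclidean $\R^3$.

\begin{mydef}
For $x\in X$ let $\lambda(x)$ be the least length of a nonzero vector of $x$,
and let $\lambda'(x)$ be the least covolume of a rank two subgroup of $x$ in its
span. The {\rm height} of $x$ is $\h(x)=1/\min\{\lambda(x),\lambda'(x)\}$.
\end{mydef}

We write $X_{\ge M}=\{\h\ge M\}$ and $X_{\le M}=\{\h\le M\}$, and consider the
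map
\[
 T(x)=x\alpha,\qquad \alpha=\operatorname{diag}(e^{1/2},e^{1/2},e^{-1}).
\]
The following is \cite[Theorem~1.3]{EK}, with numerical constants.

\begin{thm}\label{thm:main}
For every $T$-invariant probability measure $\mu$ on $X$ and every $M\ge e^6$,
\[
 h_\mu(T)\le 3-\mu(X_{\ge M})+\varphi(M),
\]
where $\varphi(M)=(2\log n+15)/n$ and $n=\lfloor\frac16\log M\rfloor$.
\end{thm}

Thus $\varphi(M)=O(\frac{\log\log M}{\log M})$, which is the rate obtained
in~\cite{EK}. As in that paper, one deduces a bound on the escape of mass. It is
sharp by~\cite{Kad}.

\begin{cor}\label{cor:lim}
If $\mu$ is a weak$^*$ limit of $T$-invariant probability measures $\mu_i$ with
$h_{\mu_i}(T)\ge c$, then $\mu(X)\ge c-2$.
\end{cor}

The proof in~\cite{EK} records when short vectors and short planes take over
from one another along an orbit, and counts Bowen balls for each such record.
S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~A.~Margulis~\cite{KKLM} found
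another proof, valid in all dimensions, based on the integral inequalities
of~\cite{EMM}. They estimate an average in each exterior power, combine the
ranks into one height function, and iterate to obtain a covering. Both proofs
then reach entropy through the ergodic decomposition, the pointwise ergodic
theorem and a non-compact version of a lemma of Brin and Katok. General diagonal
flows were treated by R.~Mor~\cite{Mor1,Mor2}, who divides the cusp according to
parabolic subgroups.

Our observation is that for this flow the function $\lambda^{-2}$ \emph{by
itself} contracts at the sharp exponential rate (Proposition~\ref{prop:main}).
High in the cusp, many vectors may compete to be the shortest one $n$ steps
later. They all lie in one plane, however, and a sum of $|v|^{-2}$ over a
separated planar set grows only logarithmically. So we can afford to add up all
the competitors, and the covolumes of planes never have to be followed. The
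resulting inequality assigns probabilities to the digits of a point in the
unstable direction, and Jensen's inequality turns these into an entropy bound.
This step uses no ergodic decomposition, no ergodic theorem and no Brin--Katok
lemma. For Theorem~\ref{thm:main} we quote only Minkowski's theorem in the plane
and the basic facts on entropy in \S~\ref{sec:entropy}.

Several ingredients come from earlier work. The use of a contracted function,
the exponent $2$, and a long time step that absorbs polynomial losses are taken
from~\cite{EMM,KKLM}. In particular, Lemma~\ref{lem:vector} is a discrete form of
the case of vectors in \cite[Proposition~3.1]{KKLM}. Summing over candidates for
the next best approximation goes back to Y.~Cheung~\cite{Che} and to Cheung and
N.~Chevallier~\cite{CC}. The closest count that we know is that of S.~Mirzadeh
\cite[\S\S~2.4--2.6]{Mir}, which extends an estimate credited there to Yang and
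Zhu. It also avoids exterior powers, packs points in a hyperplane and loses a
logarithm, and it allows weights. It is organized around denominators and an
auxiliary lattice attached to each rational point, and it yields coverings in
the unstable orbit of the standard lattice. To bound entropy from it one would
still need other base points and the passage from coverings described above.
Digit expansions are read as walks on the space of lattices in~\cite{SW,Kha}.
The weights in \S~\ref{sec:weights} are the change of measure familiar from
Donsker and Varadhan~\cite{DV}, and the compact sets in \S~\ref{sec:coding} are
borrowed from Misiurewicz's proof of the variational principle~\cite{Mis}.

We fix notation in \S~\ref{sec:prelim}, prove the inequality for $\lambda^{-2}$
in \S~\ref{sec:mainprop}, and prove Theorem~\ref{thm:main} in
\S~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

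\subsection{Lattices and heights}
We write $\|g\|$ for the operator norm of $g\in G$, so that
$\lambda(xg)\le\|g\|\lambda(x)$. Minkowski's convex body theorem, applied to a
disc, gives $\pi\lambda(x)^2\le4\lambda'(x)$. Hence for $M\ge1$
\begin{equation}\label{eqn:height}
 \lambda(x)^{-2}\ge M/2\qquad\text{for all }x\in X_{\ge M}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:lim} from Theorem~\ref{thm:main}]
By Mahler's criterion $X_{\le M}$ is compact, so there is $\chi\in C_c(X)$ with
$1_{X_{\le M}}\le\chi\le1$. The theorem gives
$\int\chi\,d\mu_i\ge c-2-\varphi(M)$ for all $i$. Therefore
$\mu(X)\ge\int\chi\,d\mu\ge c-2-\varphi(M)$, and we let $M\to\infty$.
\end{proof}

\subsection{Coordinates on $G$}\label{sec:coord}
Fix an integer $n\ge1$ and put $a=\alpha^n$, $S=T^n$ and $b=e^{3n/2}$. Write
vectors as $v=(v',v_3)\in\R^2\times\R$, and for $t\in\R^2$ let
$u(t)=\left(\begin{smallmatrix}I_2&0\\ t&1\end{smallmatrix}\right)$. Then
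\[
 vu(t)=(v'+v_3t,\,v_3),\qquad va=e^{-n}(bv',\,v_3),\qquad u(t)a=au(bt),
\]
and $\|u(t)^{\pm1}\|\le1+\sqrt2<3$ for $t\in[0,1]^2$.

Let $P<G$ be the group of matrices with last row $(0,0,*)$. The map
$(t,p)\mapsto u(t)p$ is a homeomorphism from $\R^2\times P$ onto the open set of
elements of $G$ whose upper left $2\times2$ block is invertible. Let
$P_\epsilon$ be the set of $p\in P$ such that all entries of $p-1$ have absolute
value less than $\epsilon$. The map $p\mapsto a^{-1}pa$ divides $p_{13}$ and
$p_{23}$ by $b$ and fixes the other entries, so
$a^{-1}P_\epsilon a\subset P_\epsilon$.

\subsection{Entropy}\label{sec:entropy}
By definition, $h_\mu(S)$ is the supremum over finite Borel partitions $\xi$ of
\[
 h_\mu(S,\xi)=\lim_{N\to\infty}\frac1N
 H_\mu\Big(\bigvee_{j=0}^{N-1}S^{-j}\xi\Big).
\]
We use the identity $h_\mu(S)=nh_\mu(T)$ and the usual rules for conditional
entropy; see \cite[Chapter~4]{Wal}. If $\eta$ is a finite partition and
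$(q_A)_{A\in\eta}$ are positive numbers with sum at most $1$, then Jensen's
inequality gives
\begin{equation}\label{eqn:jensen}
 H_\mu(\eta)\le\sum_{A\in\eta}\mu(A)\log\frac1{q_A}.
\end{equation}

\section{Main Proposition and Planar Sums}\label{sec:mainprop}

Let $D=\Z^2\cap[0,b)^2$ be the set of \emph{digits}, so that $|D|\le4e^{3n}$.
For $k\in D$ put $g_k=au(k)=u(k/b)a$. By \S~\ref{sec:coord},
\begin{equation}\label{eqn:gk}
 vg_k=e^{-n}(bv'+v_3k,\,v_3),\qquad \|g_k\|\le3e^{n/2},\qquad
 \|g_k^{-1}\|\le3e^{n}.
\end{equation}

\begin{prop}\label{prop:main}
For every $y\in X$,
\[
 \sum_{k\in D}\lambda(yg_k)^{-2}\le
 5\cdot10^5\,n^2e^{2n}\lambda(y)^{-2}+3000\,e^{8n}.
\]
\end{prop}

The sum has about $e^{3n}$ terms, while the coefficient of $\lambda(y)^{-2}$ is
about $e^{2n}$. This is the source of the drop in entropy from $3$ to $2$. The
proof applies one packing bound twice: to the images of a single vector, and to
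the short vectors of $y$.

\subsection{Planar sums}

\begin{lem}\label{lem:plane}
Let $\rho>0$ and let $\Sigma$ be a subset of an affine plane in $\R^3$. Suppose
that distinct points of $\Sigma$ are at least $\rho$ apart, and that
$\rho\le|v|\le12b\rho$ for all $v\in\Sigma$. Then
$\sum_{v\in\Sigma}|v|^{-2}\le175\,n\rho^{-2}$.
\end{lem}

\begin{proof}
The points with $2^i\rho\le|v|<2^{i+1}\rho$ lie in a disc of radius
$2^{i+1}\rho$, and the open discs of radius $\rho/2$ around them are disjoint.
Comparing areas, there are at most $(2^{i+2}+1)^2\le25\cdot4^i$ of them, so they
contribute at most $25\rho^{-2}$. At most $1+\log_2(12b)\le7n$ values of $i$
occur.
\end{proof}

\begin{lem}\label{lem:vector}
For every nonzero $v\in\R^3$ we have
$\sum_{k\in D}|vg_k|^{-2}\le2800\,ne^{2n}|v|^{-2}$.
\end{lem}

\begin{proof}
We may take $|v|=1$. If $|v_3|\le\frac14$, then
$|v'+v_3k/b|\ge\frac{\sqrt{15}-\sqrt2}{4}>\frac12$. Thus
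$|vg_k|\ge\frac12e^{n/2}$ for all $k\in D$, and the sum is at most $16e^{2n}$.
If $|v_3|>\frac14$, put $\rho=\frac14e^{-n}$. By \eqref{eqn:gk} the points
$vg_k$ have the same last coordinate, are at least $\rho$ apart, and have
lengths between $\rho$ and $3e^{n/2}=12b\rho$. Now apply Lemma~\ref{lem:plane}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Put $\rho=\lambda(y)$. If $9b\rho\ge1$, then
$\lambda(yg_k)\ge\rho/(3e^n)\ge e^{-5n/2}/27$ for all $k$, and the sum is at
most $4\cdot27^2e^{8n}<3000\,e^{8n}$.

Suppose that $9b\rho<1$, and let $\Sigma=\{v\in y:0<|v|\le9b\rho\}$. The
determinant of any three vectors of $\Sigma$ is an integer of absolute value
less than $1$, hence zero. So $\Sigma$ lies in a plane, and
Lemma~\ref{lem:plane} applies to it. If $vg_k$ is a shortest nonzero vector of
$yg_k$, then $|v|\le3e^n\lambda(yg_k)\le9b\rho$ by \eqref{eqn:gk}, so
$v\in\Sigma$. Therefore
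\[
 \sum_{k\in D}\lambda(yg_k)^{-2}
 \le\sum_{v\in\Sigma}\sum_{k\in D}|vg_k|^{-2}
 \le2800\,ne^{2n}\sum_{v\in\Sigma}|v|^{-2}
 \le490000\,n^2e^{2n}\rho^{-2},
\]
as required.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $n=\lfloor\frac16\log M\rfloor$ and define positive functions on $X$ by
\[
 f=\lambda^{-2}+e^{5n},\qquad F(y)=\sum_{k\in D}f(yg_k),\qquad
 \psi=3n-n1_{X_{\ge M}}+2\log n+14.
\]
Proposition~\ref{prop:main} gives
$F/f\le5\cdot10^5n^2e^{2n}+3004\,e^{8n}/f$. As $f\ge e^{5n}$, this is at most
$10^6n^2e^{3n}$ everywhere. If $\lambda(y)\le3\lambda(x)$ for some
$x\in X_{\ge M}$, then $f(y)\ge e^{6n}/18$ by \eqref{eqn:height}, and the bound
at $y$ improves to $10^6n^2e^{2n}$. Since $\log10^6<14$, we conclude that for
all $x,y\in X$
\begin{equation}\label{eqn:psi}
 \log\frac{F(y)}{f(y)}\le\psi(x)\qquad\text{whenever }\lambda(y)\le3\lambda(x).
\end{equation}

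Fix a finite Borel partition $\xi$. We will show that
\begin{equation}\label{eqn:goal}
 h_\mu(S,\xi)\le\int\psi\,d\mu+1.
\end{equation}
Taking the supremum over $\xi$ and dividing by $n$ then gives the theorem.

\subsection{Coding by digits}\label{sec:coding}
By inner regularity, choose a compact subset of each element of $\xi$ so that
their union $Q$ satisfies $\mu(X\setminus Q)\log|\xi|\le\frac1{10}$. These
compact sets are disjoint, so there is a neighborhood $B$ of $1\in G$ such that
for every $z\in X$ the set $Q\cap zB$ lies in one element of $\xi$.

Choose $\epsilon>0$ small and an integer $r\ge1$ large, so that
$u([0,b^{-r}]^2)P_\epsilon\subset B$ and so that $\|g^{-1}\|\le3$ for all $g$ in
$\Omega=u([0,1)^2)P_\epsilon$. Since $\Omega$ has nonempty interior, there is a
finite nonempty set $Y\subset X$ with $Q\subset Y\Omega$. With these choices
fixed, let $N\ge r$.

Each $t_0\in[0,1)^2$ has digits $k_j\in D$ and remainders $t_j\in[0,1)^2$,
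defined by $bt_{j-1}=k_j+t_j$. In other words,
$u(t_{j-1})a=g_{k_j}u(t_j)$. For a word
$\omega=(y_0,k_1,\dots,k_N)\in Y\times D^N$ put $y_j=y_0g_{k_1}\cdots g_{k_j}$
and
\[
 E_\omega=\{y_0u(t_0)p:\ p\in P_\epsilon,\ t_0\in[0,1)^2
 \text{ has first digits }k_1,\dots,k_N\}.
\]
These sets are $\sigma$-compact and cover $Q$. Removing overlaps, we obtain a
finite Borel partition $\eta$ of $X$ consisting of $X\setminus Q$ and sets
$A_\omega\subset Q\cap E_\omega$.

Let $x=y_0u(t_0)p\in A_\omega$ be written as in the definition of $E_\omega$,
and put $p_j=a^{-j}pa^j\in P_\epsilon$. By induction on $j$,
\begin{equation}\label{eqn:coarse}
 S^jx=y_ju(t_j)p_j\in y_j\Omega\qquad(0\le j\le N).
\end{equation}
Multiplying the case $j=N$ on the right by $a^{j-N}$, we also get
\begin{equation}\label{eqn:fine}
 S^jx=y_Na^{j-N}u(b^{j-N}t_N)p_j\in y_Na^{j-N}B\qquad(0\le j\le N-r).
\end{equation}

\subsection{The entropy of the code}\label{sec:weights}
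Give the word $\omega$ the weight
\[
 q(\omega)=\frac1{|Y|}\prod_{j=1}^N\frac{f(y_j)}{F(y_{j-1})}.
\]
Summing over $k_N,k_{N-1},\dots,k_1,y_0$ in this order shows that
$\sum_\omega q(\omega)=1$. For $x\in A_\omega$ we have
$\lambda(y_j)\le3\lambda(S^jx)$ by \eqref{eqn:coarse}. So \eqref{eqn:psi} and
$f\ge1$ give
\[
 \log\frac1{q(\omega)}
 =\log\frac{|Y|f(y_0)}{f(y_N)}+\sum_{j=0}^{N-1}\log\frac{F(y_j)}{f(y_j)}
 \le c_0+\sum_{j=0}^{N-1}\psi(S^jx),
\]
where $c_0=\log(|Y|\max_Yf)\ge0$ does not depend on $N$. Apply
\eqref{eqn:jensen} with weight $\frac12$ for $X\setminus Q$ and
$\frac12q(\omega)$ for $A_\omega$. Since $\psi\ge0$ and $\mu$ is invariant,
\begin{equation}\label{eqn:code}
 H_\mu(\eta)\le\log2+c_0+N\int\psi\,d\mu.
\end{equation}

\subsection{From the code to the partition}
Let $0\le j\le N-r$ and $Q_j=Q\cap S^{-j}Q$. By \eqref{eqn:fine} and the choice
of $B$, each set $A_\omega\cap Q_j$ lies in one element of $S^{-j}\xi$, and
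these sets cover $Q_j$. Conditioning also on the partition
$\{Q_j,X\setminus Q_j\}$, we find
\[
 H_\mu(S^{-j}\xi\mid\eta)\le\log2+\mu(X\setminus Q_j)\log|\xi|
 \le\log2+\tfrac15<1.
\]
Together with \eqref{eqn:code} this yields
\begin{align*}
 H_\mu\Big(\bigvee_{j=0}^{N-r}S^{-j}\xi\Big)
 &\le H_\mu(\eta)+\sum_{j=0}^{N-r}H_\mu(S^{-j}\xi\mid\eta)\\
 &\le\log2+c_0+N\Big(\int\psi\,d\mu+1\Big).
\end{align*}
Dividing by $N$ and letting $N\to\infty$ proves \eqref{eqn:goal}, and with it
Theorem~\ref{thm:main}.\qed

\end{document}
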